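\documentclass[12pt]{article}
\usepackage[square,comma,numbers]{natbib}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ssm}{\smallsetminus}
\DeclareMathOperator{\Sch}{Sch}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\Orth}{O}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Domatic partitions of locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Gamma$ be a locally compact Polish group and let $S\subseteq\Gamma$. We prove that $\Gamma$ contains infinitely many disjoint Borel sets, each meeting every right translate of $S$, if and only if the closure of $S$ is not a countable compact set. Hou proved this for finite-dimensional compact groups and for $\R^n$, where the sets can be chosen open. We show that they can be chosen open for every such $S$ if and only if, for some $m\ge2$, there is no nontrivial continuous homomorphism $\SU(m)\to\Gamma$. Thus open sets suffice in the infinite torus, which answers a question of Hou, but not in $\prod_m\SU(m)$.
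\end{abstract}

\section{Introduction}

We study when a topological group can be split into infinitely many definable pieces, each of which meets every translate of a given set.

Let $\Gamma$ be a Polish group and let $S\subseteq\Gamma$. The \emph{Schreier graph} $\Sch(\Gamma,S,\Gamma)$ has an edge from $x$ to $sx$ for each $x\in\Gamma$ and $s\in S$. A set $D\subseteq\Gamma$ \emph{dominates} $S$ if it meets every out-neighborhood $Sx$. A \emph{domatic $k$-partition} of this graph is a sequence of $k$ pairwise-disjoint sets that dominate $S$. The parts need not cover $\Gamma$.

For large finite $S$ and finite $k$, such partitions were one of the first applications of the Lov\'asz local lemma; see \citep[Theorem 5.2.2]{as}. Hou \citep{hou} studied infinite partitions with regular parts. He showed that no Baire measurable domatic $\aleph_0$-partition exists when $\overline S$ is countable and compact. He also showed that one with open parts exists for all other $S$, provided that $\Gamma$ is $\R^n$ or is compact and finite-dimensional. He left infinite dimension open, and asked whether a perfect subset of $(\R/\Z)^\omega$ always gives a domatic $\aleph_0$-partition with open, Borel, or Baire measurable parts, or even a domatic $2$-partition with open parts \citep[Question 2.20]{hou}. Later work of Berlow--Hou \citep{bh} treats a related finite coloring problem for actions of $\Z^d$, but we know of no earlier progress on this question.

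Our first result removes the hypothesis on dimension, and weakens compactness to local compactness.

\begin{theorem}[Corollary \ref{cor:borel}]\label{thm:A}
Let $\Gamma$ be a locally compact Polish group and let $S\subseteq\Gamma$. The following are equivalent.
\begin{enumerate}[(a)]
\item $\Sch(\Gamma,S,\Gamma)$ has a domatic $\aleph_0$-partition with Borel parts.
\item $\Sch(\Gamma,S,\Gamma)$ has a domatic $\aleph_0$-partition with Baire measurable parts.
\item $\overline S$ is not a countable compact set.
\end{enumerate}
\end{theorem}

Open parts cannot be added to this list in general. Our second result identifies the groups for which they can.

\begin{theorem}[Corollary \ref{cor:open}]\label{thm:B}
Let $\Gamma$ be a locally compact Polish group. The following are equivalent.
\begin{enumerate}[(a)]
\item Whenever $\overline S\subseteq\Gamma$ is not a countable compact set, $\Sch(\Gamma,S,\Gamma)$ has a domatic $\aleph_0$-partition with open parts.
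\item Whenever $P\subseteq\Gamma$ is nonempty, compact and perfect, $\Sch(\Gamma,P,\Gamma)$ has a domatic $2$-partition with open parts.
\item For some $m\ge2$, every continuous homomorphism $\SU(m)\to\Gamma$ is trivial.
\end{enumerate}
\end{theorem}

Condition (c) holds if $\Gamma$ is finite-dimensional, so Theorem \ref{thm:B} contains \citep[Theorems 1.1 and 1.2]{hou}. It also holds for all abelian groups, so every part of Hou's question has a positive answer. It holds for $\SU(2)^\omega$ and fails for $\prod_m\SU(m)$. In the latter group there is a Cantor subgroup $P$ such that every continuous real function is constant on some coset of $P$ (Theorem \ref{thm:bu}).

The main step towards Theorem \ref{thm:A} is a Borel counterpart of \citep[Lemma 1.4]{hou} in which the bound does not depend on the group.

\begin{lemma}[Theorem \ref{thm:finite}]
For all $k,n\ge1$ there is $N$ with the following property. If $F_0,\ldots,F_{n-1}$ are $N$-element subsets of any compact Polish group, then there are $k$ pairwise-disjoint Borel sets, each of which dominates every $F_i$.
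\end{lemma}

In Section \ref{sec:polish} we drop local compactness. An uncountable closure still gives a Baire measurable domatic $\aleph_0$-partition, but Theorem \ref{thm:A} as stated fails for the infinite symmetric group. We do not know whether an uncountable closure gives a Borel partition in every Polish group.

\subsection{Notation}

Homomorphisms are continuous, Lie groups are second countable, and $\T$ is the unit circle in $\C$. We write $\Gamma_0$ for the identity component and $Z(\Gamma)$ for the center. Every Polish group is given a compatible right-invariant metric $d$, so its open balls satisfy $B(y,r)x=B(yx,r)$. A set is \emph{$r$-separated} if its distinct points are at distance at least $r$. Unless stated otherwise, $\|\cdot\|$ is the operator norm.

We call $S$ \emph{Borel-domatic} or \emph{open-domatic} in $\Gamma$ if $\Sch(\Gamma,S,\Gamma)$ has a domatic $\aleph_0$-partition with Borel or open parts respectively. To prove either property, we may shrink $S$ or translate it on the right. An open set dominates $S$ if and only if it dominates $\overline S$. A set $O$ \emph{$\eta$-dominates} $F$ if for every $x$ there is $f\in F$ with $B(fx,\eta)\subseteq O$.

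A set $A$ is \emph{rich} if $\overline A$ is uncountable. In that case the set $A^*$ of condensation points of $\overline A$ is uncountable, and $A\cap V$ is rich for each open set $V$ that meets $A^*$. A finite union of sets that are not rich is not rich.

We use two classical theorems on a locally compact group $\Gamma$. By Gleason--Yamabe \citep{tao}, $\Gamma$ has an open subgroup $H$ with a compact normal subgroup $K$ such that $H/K$ is a Lie group. By Iwasawa \citep{iwasawa} (see also \citep[\S4.13]{mz}), if $\Gamma$ is connected, then it has maximal compact subgroups, each such subgroup $M$ is connected, and multiplication $M\times E\to\Gamma$ is a homeomorphism for some $E\subseteq\Gamma$.

\section{Proof of Theorem \ref{thm:A}}

Section \ref{sec:red} reduces infinite partitions to a splitting property. Sections \ref{sec:carve} and \ref{sec:lie} give open partitions when a single homomorphism to a Lie group sees enough of $S$. Sections \ref{sec:labels} and \ref{sec:shatter} prove the finite Borel theorem, which covers the remaining case. We combine these in Section \ref{sec:end}.

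\subsection{From finite to infinite partitions}\label{sec:red}

\begin{lemma}\label{lem:transfer}
Let $\Gamma$ be a locally compact Polish group and let $S\subseteq\Gamma$.
\begin{enumerate}[(a)]
\item If $\pi:\Gamma\to H$ is a homomorphism and $\pi[S]$ is open-domatic in $H$, then $S$ is open-domatic in $\Gamma$.
\item If $S$ is Borel-domatic in a closed subgroup $H\supseteq S$, then it is Borel-domatic in $\Gamma$.
\item The analogue of (b) for open-domatic sets holds if $H$ is open, if $H=\Gamma_0$, or if $\Gamma$ is connected and $H$ is maximal compact.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take preimages under $\pi$. For (b) and (c), take preimages under a Borel or continuous map $r:\Gamma\to H$ with $r(hx)=hr(x)$ for $h\in H$. A section $\sigma$ of the map $x\mapsto Hx$ gives such a map, namely $r(x)=x\sigma(Hx)^{-1}$. A Borel section always exists \citep[Theorem 12.17]{kechris}, and every section is continuous if $H$ is open. If $H=\Gamma_0$, we use Michael's theorem \citep{michael} that a continuous open map from a Polish space onto a zero-dimensional Polish space has a continuous section. In the last case, Iwasawa's theorem gives $r$.
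\end{proof}

\begin{lemma}\label{lem:noncompact}
If $\Gamma$ is a locally compact Polish group and $\overline S$ is not compact, then $S$ is open-domatic.
\end{lemma}

\begin{proof}
Write $\Gamma$ as an increasing union of relatively compact open sets $V_t$. Choose $s_t\in S$ outside the relatively compact set $\bigcup_{u<t}s_uV_uV_t^{-1}$. The sets $s_tV_t$ are pairwise disjoint, and the union of any infinitely many of them dominates $S$.
\end{proof}

The next lemma isolates the induction of \citep[Lemma 2.16 and Theorem 2.17]{hou} in a form that does not need openness or compactness.

\begin{definition}
A set $U$ \emph{absorbs} a rich set $A$ if there is a finite family $\mathcal W$ of rich subsets of $A$ such that for every $x$, some $W\in\mathcal W$ has $Wx\subseteq U$.
\end{definition}

For example, if $U$ $\eta$-dominates a finite set $F\subseteq A^*$, then the sets $A\cap B(f,\eta)$ for $f\in F$ witness that $U$ absorbs $A$.

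\begin{lemma}\label{lem:lift}
Let $S$ be rich. Suppose that for all rich $A_0,\ldots,A_{n-1}\subseteq S$ there are disjoint Borel sets $D,U$ such that $D$ dominates and $U$ absorbs every $A_i$. Then $S$ is Borel-domatic. If $D,U$ can always be chosen open, then $S$ is open-domatic.
\end{lemma}

\begin{proof}
Let $\mathcal A_0=\{S\}$. Given $\mathcal A_j$, choose $D_j,U_j$ for this finite family, and let $\mathcal A_{j+1}$ be the union of the families that witness absorption. By induction on $j$, for every $x$ some $A\in\mathcal A_j$ has $Ax\subseteq\bigcap_{l<j}U_l$. Hence the pairwise-disjoint sets $D_j\cap\bigcap_{l<j}U_l$ dominate $S$.
\end{proof}

\subsection{Random ball carving}\label{sec:carve}

The following lemma replaces the dimension theory in \citep{hou}, and it needs $N$ to be only slightly larger than the dimension. Carving with truncated geometric radii is due to Linial--Saks \citep{ls}. It was combined with the local lemma in doubling spaces by Gupta--Krauthgamer--Lee \citep{gkl}.

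\begin{lemma}\label{lem:carve}
Let $Y$ be a Polish group and let $\kappa\ge1$ be an integer. Assume that for $0<\varepsilon\le r\le1$, every $\varepsilon$-separated subset of a ball of radius $r$ has at most $(3r/\varepsilon)^\kappa$ points. Let $F_0,\ldots,F_{n-1}$ be $1$-separated sets of size $N$ whose elements act on the left as $\lambda$-bi-Lipschitz maps, where $\lambda\ge1$. If
\begin{equation}\label{eq:lll}
e\,knN^2(1536\lambda^2\kappa)^\kappa e^{-N/(2k)}\le1,
\end{equation}
then there are pairwise-disjoint open sets $O_0,\ldots,O_{k-1}$, each of which $\eta$-dominates every $F_i$, where $\eta=1/(512\kappa)$.
\end{lemma}

\begin{proof}
Let $\beta=2\eta$ and $J=16\kappa$. Enumerate a maximal $\frac18$-separated set $Z\subseteq Y$. Independently for each $z\in Z$, choose a uniform color in $\{0,\ldots,k-1\}$, and independently an integer $G_z\in\{0,\ldots,J\}$ with $\mathbb P[G_z\ge j]=(3/4)^j$ for $j\le J$. Put $R_z=\frac18+2\beta G_z\le\frac14$. The \emph{cell} of $z$ is $B(z,R_z)$ minus the closed balls of radius $R_{z'}$ around the earlier points $z'$. Let $O_j$ be the union of the cells of color $j$. These sets are open and pairwise disjoint.

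Fix $y\in Y$. Say that $z$ \emph{reaches} $y$ if $R_z>d(y,z)-\beta$. Some point of $Z$ reaches $y$, and only the at most $12^\kappa$ points of $Z\cap B(y,\frac12)$ can do so. Let $E(y,j)$ be the event that the first $z$ to reach $y$ has color $j$ and satisfies $R_z\ge d(y,z)+\beta$. This event implies $B(y,\beta)\subseteq O_j$.

The inequality $R_z\ge d(y,z)+\beta$ can fail only if $G_z$ takes the least value for which $z$ reaches $y$. Conditioned on $z$ being first, this has probability $\frac14$ unless that value is $J$. The probability that $G_z=J$ for some $z\in B(y,\frac12)$ is at most $12^\kappa(3/4)^J<\frac14$. Therefore $\mathbb P[E(y,j)]\ge1/(2k)$.

Let $X\subseteq Y$ be a maximal $(\eta/\lambda)$-separated set. For $i<n$ and $x\in X$, the bad event of $(i,x)$ is that for some $j$, none of the events $E(fx,j)$ with $f\in F_i$ occurs. The balls $B(fx,\frac12)$ for $f\in F_i$ are disjoint, so the bad event has probability at most $ke^{-N/(2k)}$. It shares a variable with the bad event of $(i',x')$ only if $d(fx,f'x')<1$ for some $f\in F_i$ and $f'\in F_{i'}$. Since $f'X$ is $(\eta/\lambda^2)$-separated, there are at most $nN^2(1536\lambda^2\kappa)^\kappa$ such pairs $(i',x')$, counting $(i,x)$ itself. Each event depends on finitely many finite-valued variables. By \eqref{eq:lll}, the local lemma \citep[Corollary 5.1.2]{as} and compactness give an outcome with no bad event.

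Finally, given $y\in Y$, take $x\in X$ with $d(x,y)<\eta/\lambda$. Then $B(fy,\eta)\subseteq B(fx,\beta)$ for every $f\in\bigcup_iF_i$.
\end{proof}

By comparing volumes, the packing assumption holds whenever $Y$ is isometric to a subset of a real normed space of dimension at most $\kappa$.

\begin{corollary}\label{cor:lie}
Let $A_0,\ldots,A_{n-1}$ be infinite relatively compact subsets of a Lie group $L$, and let $k\ge1$. There are finite sets $F_i\subseteq A_i$, a number $\eta>0$, and $k$ pairwise-disjoint open sets, each of which $\eta$-dominates every $F_i$.
\end{corollary}

\begin{proof}
The statement does not depend on the right-invariant metric, so we use a right-invariant Riemannian distance truncated at $1$. Left multiplication by $f$ has Lipschitz constant at most $\max(1,\|\mathrm{Ad}f\|)$, so one value of $\lambda$ serves for all $f\in\bigcup_iA_i$. Small balls embed $2$-bi-Lipschitzly in Euclidean space. Hence every sufficiently large multiple of the metric satisfies the packing assumption with $\kappa=2\dim L+1$. Choose $N$ satisfying \eqref{eq:lll} and sets $F_i\subseteq A_i$ of size $N$. Rescale the metric so that they are $1$-separated, and apply Lemma \ref{lem:carve}.
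\end{proof}

\subsection{Homomorphisms to Lie groups}\label{sec:lie}

\begin{theorem}\label{thm:lie}
Let $\pi:\Gamma\to L$ be a homomorphism from a locally compact Polish group to a Lie group, and let $S\subseteq\Gamma$ be rich and relatively compact. If $\pi[S]$ is rich, or if no fiber of $\pi$ meets $S$ in a rich set, then $S$ is open-domatic.
\end{theorem}

\begin{proof}
Suppose first that $\pi[S]$ is rich. Given rich sets $A_i\subseteq\pi[S]$, apply Corollary \ref{cor:lie} to the sets $A_i^*$ with $k=2$. Both resulting open sets absorb, and hence dominate, every $A_i$. Lemmas \ref{lem:lift} and \ref{lem:transfer}(a) finish this case.

Now suppose that $\pi[\overline S]$ is countable and no fiber meets $S$ in a rich set. We verify the hypothesis of Lemma \ref{lem:lift} for rich $A_0,\ldots,A_{n-1}\subseteq S$. Choose distinct $p_i,p_i'\in A_i^*$ with $\pi(p_i)=\pi(p_i')$, and let $g_i=p_i'p_i^{-1}$. Take $\varepsilon>0$ such that $V=B(1,3\varepsilon)$ is relatively compact and $d(1,g_i)\ge6\varepsilon$ for all $i$.

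Let $Z\subseteq\Gamma$ be a maximal $\varepsilon$-separated set. Join $z,z'\in Z$ if $g_i^{\pm1}Vz$ meets $Vz'$ for some $i$. This graph has no loops. Its degree is bounded, because the neighbors $z'$ of $z$ give an $\varepsilon$-separated set of points $z'z^{-1}$ in the relatively compact set $\bigcup_iV^{-1}g_i^{\pm1}V$. So we can partition $Z$ into independent sets $Z_0,\ldots,Z_{k-1}$.

Choose rich sets $A_i'\subseteq A_i$ of diameter less than $\varepsilon$. Each $\pi[A_i']$ is infinite by our assumption on fibers. Corollary \ref{cor:lie} gives disjoint open sets $O_0,\ldots,O_{k-1}\subseteq L$ that $\eta$-dominate every $\pi[A_i']$. Let $O_j'$ be the union of the balls $B(w,\eta/2)$ for which $B(w,\eta)\subseteq O_j$. Put
\[
D=\bigcup_{j<k}\ \bigcup_{z\in Z_j}\pi^{-1}[O_j']\cap B(z,2\varepsilon),\qquad U=\Gamma\ssm\overline D.
\]
Each translate $A_i'x$ lies in some $B(z,2\varepsilon)$ and meets every $\pi^{-1}[O_j']$. Thus $D$ dominates $A_i$.

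Choose $0<\delta\le\varepsilon$ with $\pi[B(1,\delta)]\subseteq B(1,\eta/2)$. If $B(y,\delta)$ meets $D$, then for some $j$ we have $\pi(y)\in O_j$ and $y\in VZ_j$. This cannot hold for both $y=p_ix$ and $y=p_i'x$. Indeed, these points have the same image under $\pi$, so they would give the same $j$, contradicting the independence of $Z_j$. Hence $U$ $\delta$-dominates $\{p_i,p_i'\}$, and so it absorbs $A_i$.
\end{proof}

\subsection{A labeling with few patterns}\label{sec:labels}

We next label an orthogonal group so that labels are distinct on large finite pieces of orbits, while few patterns of labels occur. The argument uses no lower bound on the distance between distinct words.

\begin{lemma}\label{lem:labels}
Let $\Sigma\subseteq\Orth(\ell)$ be a finite set containing the identity. There is a constant $C$ such that for every $T\ge2$, there is a Borel map $\iota$ from $\Orth(\ell)$ to a finite set with the following properties.
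\begin{enumerate}[(a)]
\item For each $x\in\Orth(\ell)$, the \emph{pattern} $u\mapsto\iota(ux)$ is injective on $\Sigma^T$.
\item At most $\exp(T^C)$ patterns on $\Sigma^T$ occur as $x$ varies.
\end{enumerate}
\end{lemma}

\begin{proof}
Implied constants may depend on $\Sigma$ and $\ell$. Let $\mu_1,\ldots,\mu_M$ be the values of the monomials of degree $T$ in the entries of the matrices in $\Sigma$, so that $M\le(T+1)^{|\Sigma|\ell^2}$. Each entry of each $u\in\Sigma^T$ is a combination of the $\mu_j$ with nonnegative integer coefficients of sum at most $\ell^T$.

Write $\|w\|_\infty$ for the largest absolute value of an entry of $w$. For distinct $u,v\in\Sigma^T$, let $t(u,v)\in2^{\Z}$ satisfy $\ell\le t(u,v)\|u-v\|_\infty<2\ell$. Let $\mathcal T$ be the set of these numbers. Taking every second member of $\mathcal T$, we find $\rho\ge|\mathcal T|/2$ numbers of the form $\|u-v\|_\infty$, each more than twice the next. Their $2^\rho$ subset sums are distinct. Each sum is an integer combination of the $\mu_j$ with coefficients of absolute value at most $\rho\ell^T$. Thus
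\[2^\rho\le(2\rho\ell^T+1)^M.\]
Since $\rho\le|\Sigma|^{2T}$, this gives $|\mathcal T|=O(MT)$.

Let $Q=2\ell^2+1$, and define
\[\iota(y)=\big\langle\lfloor ty_{ab}\rfloor\bmod Q:\ t\in\mathcal T,\ 1\le a,b\le\ell\big\rangle.\]
For orthogonal $x$, the numbers $\|wx\|_\infty$ and $\|w\|_\infty$ differ by a factor of at most $\sqrt\ell$. So for $t=t(u,v)$, some entry of $tux-tvx$ has absolute value in $[1,2\ell^2)$. The corresponding integer parts differ modulo $Q$, which proves (a).

For (b), fix $t$ and $b$. Each number $t(ux)_{ab}$ is a combination of the $M\ell$ numbers $\xi_{jc}=t\mu_jx_{cb}$. The coefficients are nonnegative integers that do not depend on $x$, and their sum is at most $\ell^{T+1}$. We may therefore reduce each $\xi_{jc}$ modulo $Q$ into $[0,Q)$ without changing $\lfloor t(ux)_{ab}\rfloor\bmod Q$. After this reduction, all these residues are determined by the truth values of
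\[h\le\ell|\Sigma|^T(Q\ell^{T+1}+1)=e^{O(T)}\]
fixed affine inequalities in $\xi\in\R^{M\ell}$, namely the comparisons of each combination with the integers $0,\ldots,Q\ell^{T+1}$. By the usual bound on the cells of a hyperplane arrangement, $h$ half-spaces in $\R^{M\ell}$ give at most $(h+1)^{M\ell}=\exp(O(MT))$ truth assignments. Multiplying over $t$ and $b$ gives $\exp(O(M^2T^2))$ patterns.
\end{proof}

\subsection{Borel domatic finite partitions}\label{sec:shatter}

We use the following case of a Borel local lemma of Bernshteyn--Yu, which strengthens one of Cs\'oka--Grabowski--M\'ath\'e--Pikhurko--Tyros \citep{cgmpt}. Consider a standard Borel space of variables and a standard Borel space of constraints. Each constraint is assigned, in a Borel way, a finite set of variables and a set of forbidden $k$-colorings of them. In the \emph{dependency graph}, two distinct constraints are adjacent if they share a variable.

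\begin{theorem}[{\citep[Theorem 1.15]{by}}, with $s=2$]\label{thm:by}
Suppose that a uniformly random $k$-coloring violates each constraint with probability at most $p$, and that the dependency graph has degrees less than $\Delta$, where $p(e\Delta)^2<1$. Suppose also that for some $R\ge1$, every ball of radius $R$ in this graph has fewer than $2^R$ elements. Then some Borel $k$-coloring of the variables satisfies every constraint.
\end{theorem}

Our graphs can grow much faster than this. We reduce their growth with Beck's shattering method \citep{beck}. Assigning random values to labels instead of points, and then taking a union bound over local configurations, follows \citep{cgmpt,ckp}. Lemma \ref{lem:labels} is what makes that union bound affordable here.

\begin{theorem}\label{thm:finite}
For all $k,n\ge1$ there is $N=N(k,n)$ such that for any compact Polish group $\Gamma$ and any $N$-element sets $F_0,\ldots,F_{n-1}\subseteq\Gamma$, there are $k$ pairwise-disjoint Borel sets, each of which dominates every $F_i$.
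\end{theorem}

\begin{proof}
Write $\Delta=nN^2$, and choose $N$ so large that
\begin{equation}\label{eq:N}
\Delta^{18}ke^{-N/(8k)}\le e^{-1}\qquad\text{and}\qquad ke^{-N/(2k^2)}(e\Delta)^2<1.
\end{equation}
By Peter--Weyl, some homomorphism $\Gamma\to\Orth(\ell)$ is injective on $F=\bigcup_iF_i$. Taking preimages, we may assume $\Gamma=\Orth(\ell)$.

An \emph{edge} is a pair $(i,x)$ with $i<n$ and $x\in\Gamma$, and its vertices are the points of $F_ix$. Let $\mathcal L$ be the graph that joins distinct edges with a common vertex. Its degrees are less than $\Delta$, so its balls of radius $r$ have at most $\Delta^r$ elements. Distances between edges are measured in $\mathcal L$, and $\mathcal L^r$ joins edges at distance at most $r$.

Let $\Sigma=F\cup F^{-1}\cup\{1\}$, with $C$ as in Lemma \ref{lem:labels}. For $R\ge1$ put
\[T=2R+3,\qquad t=\lceil T^C+(R+1)\ln\Delta+\ln n\rceil+1.\]
As $t$ grows polynomially in $R$, we can fix $R$ with $t\Delta^3<2^R$. Take $\iota$ from Lemma \ref{lem:labels}. Assign independent uniform colors in $\{0,\ldots,k-1\}$ to the labels, and give each $y\in\Gamma$ the color of $\iota(y)$. This coloring is Borel.

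Call an edge \emph{poor} if some color occurs on fewer than $N/(2k)$ of its vertices. A \emph{cluster} is a set of $t$ pairwise-disjoint edges that is connected in $\mathcal L^9$. Consider the ball of radius $R+1$ around $(i,x)$. The vertices of its edges lie in $\Sigma^Tx$, so their colors are independent. By the Chernoff bound, each of its edges is poor with probability at most $ke^{-N/(8k)}$. The ball contains at most $\Delta^{R+1}\Delta^{18t}$ clusters, since each cluster is traversed by an $\mathcal L^9$-walk of length $2(t-1)$. By \eqref{eq:N}, the probability that it contains a cluster of poor edges is at most $\Delta^{R+1}e^{-t}$.

Right multiplication preserves $\mathcal L$, so this event depends on $x$ only through its pattern. There are thus at most $n\exp(T^C)$ distinct events, and $n\exp(T^C)\Delta^{R+1}e^{-t}<1$. Fix a coloring for which no ball of radius $R+1$ contains a cluster of poor edges.

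Let $W$ be the Borel set of vertices of poor edges. Call an edge \emph{live} if at least $N/(2k)$ of its vertices lie in $W$. An edge that is not live is not poor, so it already sees every color outside $W$. It remains to recolor $W$ so that every live edge sees every color inside $W$. Each of these constraints fails with probability at most $ke^{-N/(2k^2)}$, and their dependency graph is a subgraph of $\mathcal L$.

Let $B$ be a ball of radius $R$ in the dependency graph, and suppose $|B|\ge t\Delta^3$. Take a maximal $B'\subseteq B$ with pairwise distances at least $4$. Every member of $B$ is within distance $3$ of $B'$, so $|B'|\ge t$ and $B'$ is connected in $\mathcal L^7$. Choose an $\mathcal L^7$-connected subset of $B'$ of size $t$, and replace each of its members by a poor edge at distance at most $1$. This gives a cluster of poor edges within distance $R+1$ of the center of $B$, a contradiction. Hence $|B|<2^R$, and Theorem \ref{thm:by} provides the recoloring.
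\end{proof}

\subsection{Borel domatic infinite partitions}\label{sec:end}

\begin{corollary}\label{cor:borel}
The three conditions of Theorem \ref{thm:A} are equivalent.
\end{corollary}

\begin{proof}
The implication (a)$\Rightarrow$(b) is trivial, and (b)$\Rightarrow$(c) is \citep[Theorem 2.1]{hou}. Assume (c). By Lemma \ref{lem:noncompact}, we may suppose that $S$ is rich and relatively compact. Take $H$ and $K$ from the Gleason--Yamabe theorem. After translating a point of $S^*$ to $1$ and shrinking $S$, we have $S\subseteq H$. If no coset of $K$ meets $S$ in a rich set, then Theorem \ref{thm:lie} and Lemma \ref{lem:transfer} apply. Otherwise we shrink and translate $S$ into $K$. By Lemma \ref{lem:transfer}(b), it is enough to work in $K$.

Using Theorem \ref{thm:lie} again, we may assume that for every rich $A\subseteq S$ and every homomorphism from $K$ to a Lie group, some fiber meets $A$ in a rich set. Let $A_0,\ldots,A_{n-1}\subseteq S$ be rich, and let $N=N(2,n)$. Choose $N$ points in each $A_i^*$, and a homomorphism $\pi:K\to\Orth(\ell)$ that is injective on the set of chosen points. Apply our assumption in small neighborhoods of these points. For each $i$, we obtain $N$ rich subsets of $A_i$ on which $\pi$ is constant, with distinct values. Let $F_i$ be the set of these values.

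Theorem \ref{thm:finite} gives two disjoint Borel subsets of $\Orth(\ell)$ that dominate every $F_i$. Their preimages absorb every $A_i$, so Lemma \ref{lem:lift} applies.
\end{proof}

\section{Proof of Theorem \ref{thm:B}}

Both directions concern compact connected groups, and both use generalized Clifford matrices. We collect these tools in Section \ref{sec:structure}. Section \ref{sec:bu} gives the obstruction, and Sections \ref{sec:scalar} and \ref{sec:bounded} construct open partitions when it is absent.

\subsection{Compact connected groups and Clifford matrices}\label{sec:structure}

Let $K$ be a compact connected Polish group. By \citep[Theorem 9.24]{hm}, there are simply connected compact simple Lie groups $\widetilde L_\alpha$ and a surjective homomorphism
\begin{equation}\label{eq:structure}
\mu:Z(K)_0\times\prod_\alpha\widetilde L_\alpha\to K
\end{equation}
with totally disconnected kernel. Since the domain is connected, its center is $\mu^{-1}[Z(K)]$. Thus $K/Z(K)\cong\prod_\alpha L_\alpha$, where $L_\alpha=\widetilde L_\alpha/Z(\widetilde L_\alpha)$. We call the image $x(\alpha)\in L_\alpha$ of $x\in K$ its \emph{coordinate} at $\alpha$.

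The next construction is classical; see \citep{morris}. Write $\zeta_q=e^{2\pi i/q}$.

\begin{lemma}\label{lem:clifford}
For $q\ge2$ and $s\ge1$ there are traceless matrices $E_1,\ldots,E_s\in\U(q^s)$ such that $(\sum_az_aE_a)^q=(\sum_az_a^q)I$ for all $z\in\C^s$.
\end{lemma}

\begin{proof}
Let $X,Y\in\U(q)$ be the shift and clock matrices. They are traceless, with $X^q=Y^q=I$ and $YX=\zeta_qXY$. Put $E_a=Y^{\otimes(a-1)}\otimes X\otimes I^{\otimes(s-a)}$. Then $E_a^q=I$, and $E_bE_a=\zeta_qE_aE_b$ for $a<b$. By the $q$-binomial theorem, $BA=\zeta_qAB$ implies $(A+B)^q=A^q+B^q$. Induction on the number of summands finishes the proof.
\end{proof}

\subsection{Large simple factors prevent open partitions}\label{sec:bu}

The characteristic class computation below is the standard Borsuk--Ulam argument for products of spheres; see Fadell--Husseini \citep{fh} and Ramos \citep{ramos}.

\begin{theorem}\label{thm:bu}
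Let $\Gamma$ be a locally compact Polish group that receives a nontrivial homomorphism from $\SU(m)$ for every $m\ge2$. Then $\Gamma$ has a compact subgroup $P\cong\{\pm1\}^\omega$ such that every continuous $\phi:\Gamma\to\R$ is constant on some coset $Px$. In particular, no two disjoint open sets both dominate $P$.
\end{theorem}

\begin{proof}
The group $\Gamma_0$ has a compact normal subgroup with a Lie quotient. Let $K$ be the identity component of this subgroup. For large $m$, every homomorphism from $\SU(m)$ to the Lie quotient is trivial by dimension, so the given homomorphism maps into $K$. As $\SU(m)$ equals its commutator subgroup, some coordinate map $\SU(m)\to L_\alpha$ is nontrivial. Its kernel is then central, and $\dim L_\alpha\ge m^2-1$.

Let $s_i=2^i+1$. We can therefore choose distinct indices $\alpha_i$ and nontrivial homomorphisms $\SU(m_i)\to L_{\alpha_i}$ with $m_i>2^{s_i}$. Lift them to $\widetilde L_{\alpha_i}$ and restrict them to the upper left block $\SU(2^{s_i})$. Composing their product with $\mu$ gives a homomorphism $h:\prod_i\SU(2^{s_i})\to K$. The element $-I$ of the block is not central in $\SU(m_i)$, so its image in $L_{\alpha_i}$ is nontrivial. Hence $h$ is injective on $\prod_i\{\pm I\}$. Let $P$ be the image of this subgroup.

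Apply Lemma \ref{lem:clifford} with $q=2$ and $s=s_i$. For a real unit vector $v$, the matrix $\sum_av_aE_a$ is Hermitian and traceless, and its square is $I$. So it is unitary with determinant $(-1)^{2^{s_i-1}}=1$. This defines an odd map from the sphere $\mathbb S^{2^i}$ to $\SU(2^{s_i})$. Composing with $h$ gives a continuous $\sigma:\prod_i\mathbb S^{2^i}\to\Gamma$ with $\sigma(\epsilon v)=h(\epsilon)\sigma(v)$ for $\epsilon\in\{\pm1\}^\omega$. Put $\psi=\phi\circ\sigma$.

Fix $n$, and fix the coordinates $v_i$ for $i\ge n$. For nonempty $J\subseteq\{0,\ldots,n-1\}$, let
\[\psi_J(v)=\sum_{\epsilon\in\{\pm1\}^n}\Big(\prod_{i\in J}\epsilon_i\Big)\psi(\epsilon v).\]
Together these functions form a section of the bundle $\bigoplus_J\bigotimes_{i\in J}\gamma_i$ over $\prod_{i<n}\R P^{2^i}$, where $\gamma_i$ is the tautological line bundle of the $i$th factor. The top Stiefel--Whitney class of this bundle is
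\[\prod_{J\ne\varnothing}\sum_{i\in J}x_i\ \in\ \F_2[x_0,\ldots,x_{n-1}]/(x_i^{2^i+1}:i<n).\]
In the lexicographic order with $x_{n-1}>\cdots>x_0$, the leading monomial of this polynomial is $\prod_Jx_{\max J}=\prod_ix_i^{2^i}$. Thus the class is nonzero, and the $\psi_J$ have a common zero $v$. By Fourier inversion, $\psi$ is constant on $\{\pm1\}^nv$.

By compactness, a single $v$ has this property for every $n$. By continuity, $\phi$ is constant on $P\sigma(v)$. Finally, if disjoint open sets $O_0,O_1$ dominated $P$, then $d(y,\Gamma\ssm O_0)-d(y,\Gamma\ssm O_1)$ would take both signs on every coset.
\end{proof}

\subsection{Maps on which translations act by scalars}\label{sec:scalar}

Throughout this section and the next, $K$ is a compact connected Polish group that satisfies condition (c) of Theorem \ref{thm:B}. A Dynkin diagram of rank $r\ge9$ contains $A_{r-1}$, so the corresponding group receives a nontrivial homomorphism from $\SU(r)$. It follows that the groups $\widetilde L_\alpha$ in \eqref{eq:structure} have bounded rank, and so they have finitely many isomorphism types. We fix $\ell$ and regard each $L_\alpha$ as a subgroup of $\U(\ell)$.

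Separating $N$ points of $K$ may take about $N$ coordinates, which is too many for Lemma \ref{lem:carve}. We will multiply the contributions of many coordinates inside one unitary group of fixed dimension.

\begin{definition}
A continuous map $\Phi:K\to\U(m)$ is \emph{$\varepsilon$-scalar} on $F\subseteq K$, with \emph{phase} $\chi:F\to\T$, if
\[\|\chi(f)^{-1}\Phi(fx)-\chi(f')^{-1}\Phi(f'x)\|\le\varepsilon\qquad(f,f'\in F,\ x\in K).\]
\end{definition}

Under pointwise products of maps, phases multiply and errors add. By uniform continuity, any given $\Phi$ is $\varepsilon$-scalar with phase $1$ on all sets of sufficiently small diameter. We may always replace $m$ by a multiple, by tensoring with an identity matrix.

\begin{lemma}\label{lem:central}
There is $m$ such that for every continuous character $\chi$ of $Z(K)$, some continuous $\Phi:K\to\U(m)$ satisfies $\Phi(zx)=\chi(z)\Phi(x)$ for all $z\in Z(K)$ and $x\in K$.
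\end{lemma}

\begin{proof}
By Peter--Weyl, each character of the finite group $Z(\widetilde L_\alpha)$ is the central character of a unitary representation of $\widetilde L_\alpha$. There are finitely many cases, so we can take all these representations to have the same dimension $m$.

On the center of its domain, $\chi\circ\mu$ is a product of a character $\chi_*$ of $Z(K)_0$ and characters $\chi_\alpha$ of finitely many groups $Z(\widetilde L_\alpha)$. Let $\rho_\alpha$ be the corresponding representations. Define $\widetilde\Phi(z,\langle x_\alpha\rangle)=\chi_*(z)\prod_\alpha\rho_\alpha(x_\alpha)$, where the finite product is taken in a fixed order. Then $\widetilde\Phi(cy)=\chi(\mu(c))\widetilde\Phi(y)$ for every central $c$. In particular $\widetilde\Phi$ is invariant under $\ker\mu$, and it descends to the required map.
\end{proof}

\begin{lemma}\label{lem:eigen}
Let $g_0,g_1,\ldots\in\U(\ell)\ssm\{I\}$. After passing to a subsequence, there are $q\ge2$, $m\ge1$, and continuous maps $\Psi_u:\U(\ell)\to\U(m)$ such that
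\[\sup_y\|\Psi_u(g_uy)-\zeta_q\Psi_u(y)\|\to0\qquad\text{as }u\to\infty.\]
\end{lemma}

\begin{proof}
Choose unit row vectors $v_u$ with $v_ug_u=\lambda_uv_u$ and $\lambda_u\ne1$. Along a subsequence, either all $\lambda_u$ have the same finite order $q$, or their orders (possibly infinite) tend to infinity. In the second case put $q=2$. In both cases there are integers $e_u\ge1$ with $\lambda_u^{e_u}\to\zeta_q$. Raise each entry of $v_uy$ to the power $e_u$ and normalize. This gives a continuous map $\psi_u$ from $\U(\ell)$ to the unit sphere $\mathbb S\subseteq\C^\ell$ with $\psi_u(g_uy)=\lambda_u^{e_u}\psi_u(y)$.

It suffices to find a continuous $\Theta:\mathbb S\to\U(m)$ with $\Theta(\zeta_qv)=\zeta_q\Theta(v)$. Then $\Psi_u=\Theta\circ\psi_u$ works, by uniform continuity of $\Theta$. Take a partition of unity $\phi_1,\ldots,\phi_s$ on $\mathbb S$ such that no support meets its translate by $\zeta_q^j$ for $0<j<q$. Put
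\[z_a(v)=\sum_{j<q}\zeta_q^{-j}\phi_a(\zeta_q^jv).\]
Then $z_a(\zeta_qv)=\zeta_qz_a(v)$. At most one summand is nonzero, so $z_a(v)^q$ is real and at least $\phi_a(v)^q$. Hence $\sum_az_a(v)^q>0$, and $\sum_az_a(v)E_a$ is invertible by Lemma \ref{lem:clifford}. Let $\Theta(v)$ be the unitary factor in its polar decomposition.
\end{proof}

\begin{lemma}\label{lem:few}
Let $|F|=N\ge2$, and let $\mathcal X\le\T^F$ be a group of functions that separates the points of $F$. Then $\mathcal X$ has $\lceil5\ln N\rceil$ members, not necessarily distinct, such that for all distinct $f,f'\in F$, one of them satisfies $|\chi(f)-\chi(f')|>1$.
\end{lemma}

\begin{proof}
For Haar-random $\chi\in\overline{\mathcal X}$, the quantity $|\chi(f)-\chi(f')|^2$ has mean $2$ and is at most $4$. So it exceeds $1$ with probability at least $\frac13$. Since $N^2(2/3)^{5\ln N}<1$, independent samples succeed with positive probability. The condition is open, so the samples can be moved into $\mathcal X$.
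\end{proof}

\subsection{Bounded simple factors give open partitions}\label{sec:bounded}

\begin{theorem}\label{thm:bounded}
Let $K$ be a compact connected Polish group satisfying condition (c) of Theorem \ref{thm:B}. For all infinite sets $A_0,\ldots,A_{n-1}\subseteq K$ and all $k\ge1$, there are $k$ pairwise-disjoint open sets, each of which dominates every $A_i$.
\end{theorem}

\begin{proof}
We will choose $N$-element sets $F_i\subseteq A_i$ and an almost equivariant map from $K$ to a group of dimension $O(\log N)$ in which they are separated.

\emph{Step 1: three types.} After shrinking, each $A_i$ is a convergent sequence of distinct points and has one of the following types.
\begin{itemize}
\item \emph{Central:} $A_i$ lies in one coset of $Z(K)$.
\item \emph{Narrow:} $A_i$ maps injectively to $K/Z(K)$, and the number of values that a coordinate takes on $A_i$ is bounded independently of the coordinate.
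\item \emph{Wide:} for every infinite $A\subseteq A_i$ and every $N$, some coordinate takes at least $N$ values on $A$.
\end{itemize}

\emph{Step 2: the narrow sets.} For each narrow $A_i$, choose points $p^i_u\in A_i$ and coordinates $\alpha^i_u$ recursively, starting from the infinite set $A_i$. Pick a coordinate $\alpha^i_u$ that is not constant on the current set, and a value $b^i_u$ that it takes infinitely often there. Pick $p^i_u$ in the current set with a different value $a^i_u$. Then keep only the points with value $b^i_u$.

By Ramsey's theorem, we can pass to a common subsequence with the following property. For all narrow $A_i,A_j$, possibly equal, and all $u$, the value $p^j_v(\alpha^i_u)$ is the same for all $v<u$, and the same for all $v>u$. To see this, color each triple $v<v'<u$ according to whether $p^j_v(\alpha^i_u)=p^j_{v'}(\alpha^i_u)$, and do likewise for triples $u<v<v'$. Narrowness excludes an infinite homogeneous set on which equality fails.

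Fix $i$ and omit it from the notation. The value $p_v(\alpha_u)$ is some $c_u$ for $v<u$, is $a_u$ for $v=u$, and is $b_u$ for $v>u$. After a further common subsequence, either $c_u=b_u$ for all $u$, or $c_u\ne b_u$ for all $u$. In the first case put $g_u=a_ub_u^{-1}$ and call the even indices \emph{active}. In the second case put $g_u=c_ub_u^{-1}$ and call the odd indices active. Here parity refers to the final enumeration, obtained after passing once more to a common subsequence so that Lemma \ref{lem:eigen} gives $q=q_i$ and maps $\Psi_u$ for the sequence $g_u$.

Let $J$ be an interval of $2N$ indices, and let $F=\{p_v:v\in J\text{ even}\}$. In both cases, each of the $N$ active coordinates $\alpha_u$ with $u\in J$ takes only the values $b_u$ and $g_ub_u$ on $F$. Together these coordinates separate the points of $F$.

\emph{Step 3: parameters.} Let $m$ be a common multiple of $\ell$ and of the dimensions obtained from Lemmas \ref{lem:central} and \ref{lem:eigen}. Put $s=\lceil5\ln N\rceil$ and $\kappa=2m^2ns$. Since $\kappa\ln\kappa=o(N)$, we can fix $N\ge2$ satisfying \eqref{eq:lll} with $\lambda=1$. Let $\eta=1/(512\kappa)$ and $\varepsilon=\eta/2$.

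\emph{Step 4: the finite sets.} We treat the central, narrow and wide sets in this order.

For each central $A_i\subseteq Z(K)g$, choose any $N$-element set $F_i\subseteq A_i$. The functions $f\mapsto\chi(fg^{-1})$, for continuous characters $\chi$ of $Z(K)$, form a group that separates $F_i$. Choose $s$ of them by Lemma \ref{lem:few}, and take the corresponding maps $K\to\U(m)$ from Lemma \ref{lem:central}. These maps are $0$-scalar on every central $F_j$.

For the narrow sets, choose pairwise-disjoint intervals $J_i$ of length $2N$, and let $F_i=\{p^i_v:v\in J_i\text{ even}\}$. Take the intervals so far out that two conditions hold. First, the maps already chosen are $\varepsilon$-scalar on each narrow $F_i$. Second, the error in Lemma \ref{lem:eigen} is at most $\varepsilon/(q_iN)$ for $u\in J_i$.

For active $u\in J_i$, the map $x\mapsto\Psi^i_u(x(\alpha^i_u))$ is $\varepsilon/(q_iN)$-scalar on $F_i$. Its phase is $\zeta_{q_i}$ where the coordinate equals $g^i_ub^i_u$, and is $1$ elsewhere. These $N$ phases generate a group that separates $F_i$, and each member of the group is a product of at most $q_iN$ of them. By Lemma \ref{lem:few}, we obtain $s$ products of these maps that are $\varepsilon$-scalar on $F_i$, and whose phases separate every pair of its points by more than $1$. The coordinates involved are constant on every central $F_j$. By Step 2, they are also constant on every narrow $F_j$ with $j\ne i$. So the new maps are $0$-scalar on those sets.

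Call all the maps chosen so far the \emph{scalar maps}. For each wide $A_i$, pass to a tail on which all scalar maps are $\varepsilon$-scalar. In this tail choose an $N$-element set $F_i$ on which some coordinate is injective. Regard that coordinate as a homomorphism $\pi_i:K\to\U(m)$.

\emph{Step 5: carving.} Let $\Phi:K\to Y$ be the product of the scalar maps and the homomorphisms $\pi_i$. Here $Y$ is a product of at most $ns$ copies of $\U(m)$. Give $Y$ the maximum of the operator norm distances, with weight $1$ on the factors for scalar maps. On the factor for $\pi_i$, use a weight large enough to make $\pi_i[F_i]$ $1$-separated. This metric is two-sided invariant and comes from a real normed space of dimension at most $\kappa$.

Fix $f_j\in F_j$ for each $j<n$. For $f\in F_j$, define $\widehat f\in Y$ as follows. On the factor for a scalar map with phase $\chi$ on $F_j$, it is $\chi(f)\chi(f_j)^{-1}I$. On the factor for $\pi_i$, it is $\pi_i(ff_j^{-1})$. By construction, the $N$ points $\widehat f$ for $f\in F_j$ are distinct and $1$-separated, and
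\[d\big(\Phi(fx),\ \widehat f\,\Phi(f_jx)\big)\le\varepsilon<\eta\qquad(x\in K).\]
Lemma \ref{lem:carve} gives $k$ disjoint open subsets of $Y$ that $\eta$-dominate each set $\{\widehat f:f\in F_j\}$. By the last inequality, their preimages under $\Phi$ dominate every $F_j$.
\end{proof}

\begin{corollary}\label{cor:open}
The three conditions of Theorem \ref{thm:B} are equivalent.
\end{corollary}

\begin{proof}
The implication (a)$\Rightarrow$(b) is trivial, and (b)$\Rightarrow$(c) follows from Theorem \ref{thm:bu}. Assume (c), which passes to subgroups. By Lemma \ref{lem:noncompact}, and since we may replace $S$ by $\overline S$, we may suppose that $S$ is compact and uncountable. We use Lemma \ref{lem:transfer} at each of the following reductions.

Suppose that $S$ has uncountable image in $\Gamma/\Gamma_0$. This group has a compact open subgroup by van Dantzig's theorem, and a right translate of the image meets that subgroup in an uncountable set. The subgroup is zero-dimensional, so \citep[Corollary 2.18]{hou} finishes this case. Otherwise we shrink and translate $S$ into $\Gamma_0$, and we may assume that $\Gamma$ is connected.

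Now $\Gamma$ has a compact normal subgroup with a Lie quotient. If $S$ has uncountable image in the quotient, apply Theorem \ref{thm:lie}. Otherwise we shrink and translate $S$ into the normal subgroup. Being compact and normal, that subgroup lies in any maximal compact subgroup $M$. So we may assume $\Gamma=M$, which is compact and connected.

Given rich $A_0,\ldots,A_{n-1}\subseteq S$, Theorem \ref{thm:bounded} gives disjoint open sets $D,U$ that dominate every $A_i^*$. Then $D$ dominates $A_i$, since it is open. By compactness, $U$ $\eta$-dominates a finite subset of $A_i^*$ for some $\eta>0$ \citep[Lemma 2.15]{hou}, so it absorbs $A_i$. Lemma \ref{lem:lift} completes the proof.
\end{proof}

\section{Beyond locally compact groups}\label{sec:polish}

\begin{theorem}
If $\Gamma$ is any Polish group and $\overline S\subseteq\Gamma$ is uncountable, then $\Sch(\Gamma,S,\Gamma)$ has a Baire measurable domatic $\aleph_0$-partition.
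\end{theorem}

\begin{proof}
We may assume that $S$ is countable. Let $\nu$ be a nonatomic probability measure on a Cantor set $P\subseteq\overline S$. Choose $r_t>0$ such that every closed ball of radius $r_t$ has measure less than $2^{-t-1}$. Let $Q\subseteq\Gamma$ be countable and dense, and enumerate $Q\times\omega$ as $\langle(x_t,j_t):t<\omega\rangle$. Recursively choose $y_t\in Px_t$ outside the closed balls of radius $r_u$ around $y_u$ for $u<t$. By right invariance, these balls exclude a subset of $P$ of measure less than $1$, so the choice is possible. Let $V_t$ be $B(y_t,r_t)$ minus those closed balls, and let $D_j=\bigcup_{j_t=j}V_t$.

The sets $D_j$ are open and pairwise disjoint, and each $S^{-1}D_j$ is open and contains $Q$. Hence they form a domatic partition on a comeager union of cosets $\langle S\rangle x$. On each remaining coset the graph is countable with infinite out-degrees, so a greedy construction gives a domatic $\aleph_0$-partition there. Using these partitions changes the $D_j$ only on a meager set.
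\end{proof}

A noncompact closure, on the other hand, is no longer enough.

\begin{theorem}
The group $S_\infty$ of permutations of $\omega$ has an infinite closed discrete subset $S$ such that $\Sch(S_\infty,S,S_\infty)$ has no Baire measurable domatic $\aleph_0$-partition.
\end{theorem}

\begin{proof}
Let $s_n^{-1}$ be the cycle $(0\ 1\ \cdots\ n)$, and let $S=\{s_n:n<\omega\}$. The inverses converge pointwise to the nonsurjective map $j\mapsto j+1$, so $S$ is closed and discrete.

Let $f:S_\infty\to\omega$ be Baire measurable. It is constant on a comeager subset of some nonempty basic open set $V=\{y:y^{-1}(j)=a_j\text{ for }j<l\}$. The permutations $x$ with $x^{-1}(j+1)=a_j$ for $j<l$ form a nonempty open set, and they satisfy $s_nx\in V$ for all $n\ge l$. For a generic such $x$, all these points lie in the comeager subset. Then $f[Sx]$ is finite.
\end{proof}

Our results leave the following case open.

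\begin{question}
Let $\Gamma$ be a Polish group that is not locally compact, and let $S\subseteq\Gamma$ have uncountable closure. Must $\Sch(\Gamma,S,\Gamma)$ have a Borel domatic $\aleph_0$-partition?
\end{question}

\end{document}
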